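\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,width=15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Han}{\mathsf{H}}
\newcommand{\hh}{\mathbf{h}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Rg}{Rg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Factorization Method in Inverse Medium Scattering for Contrasts without Fixed Sign on the Boundary}
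\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the factorization method for non-absorbing media whose contrast $q$ has different signs on different components of the boundary of its support.
The far field operator is not modified and no a priori information on the components is used.
In two dimensions the result holds for every contrast that is smooth near the boundary and has no zero on it, except at transmission eigenvalues.
In three dimensions it holds for the contrasts $q+s$ of this kind, for all real $s$ outside a set of Hausdorff dimension zero.
Conversely, the method fails for almost every $s$ such that $q+s$ vanishes somewhere on the boundary.
We also show that an explicit, slowly varying weight in Picard's series repairs this failure.
The weighted series characterizes the support for every bounded real contrast $q+s$, with no condition on sign or smoothness, again for $s$ outside a set of dimension zero.
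\end{abstract}

\section{Introduction}
Kirsch's factorization method~\cite{Kirsch1998,Kirsch1999,KG2008} decides whether a point $z$ lies in a non-absorbing scatterer $D$ by testing whether $\phi_z(\hat x)=\exp(-\ii k\,\hat x\cdot z)$ lies in the range of $(F^*F)^{1/4}$, where $F$ is the far field operator at one wave number $k$.
Its justification rests on a range identity, which needs the middle operator in a factorization of $F$ to be definite up to a compact perturbation.
For inhomogeneous media this was first ensured by assuming that the contrast $q$ has one sign throughout $D$.
Lakshtanov and Lechleiter~\cite[Th.~11]{LL2016} showed that for smooth contrasts it suffices to have $q>0$ on all of $\partial D$, or $q<0$ on all of $\partial D$.
Audibert~\cite{Audibert2017} treated non-smooth and anisotropic contrasts with a fixed sign in a neighborhood of $\partial D$.

These theorems do not cover two discs whose refractive indices lie on opposite sides of that of the background.
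For mixed configurations of this type, in scattering as well as in impedance tomography, the known results modify the data operator and require a known region that separates the two kinds of components, see~\cite{GK2004,Schmitt2009,Furuya2018} and the discussion in~\cite{Harrach2013}.
The monotonicity method of Griesmaier and Harrach~\cite{GH2018} does apply to indefinite media, but it is a different test, based on comparison with probing domains.
To our knowledge, the validity of the original range test without a common sign has remained open.

In this paper, we show that the relevant condition is the absence of zeros of $q$ on $\partial D$, whatever the signs on the individual components are.
Let $q$ be smooth near $\partial D$.
Firstly, in two dimensions the range test is correct whenever $q$ has no zero on $\partial D$ and $k^2$ is not a transmission eigenvalue (Theorem~\ref{th:plane}).
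Secondly, in two and three dimensions and for almost every $s\in\R$, the test is correct for the contrast $q+s$ on $D$ \emph{if and only if} $q+s$ has no zero on $\partial D$ (Corollary~\ref{co:iff}).
In the ``if'' part, the exceptional values of $s$ form a set of Hausdorff dimension zero.
Thirdly, a slightly weighted test is correct for $q+s$, outside a set of dimension zero, for every bounded real $q$ (Theorem~\ref{th:generic}).
We are not able to remove the exceptional set in three dimensions.
We also make no statement on sampling points on $\partial D$; these do not affect the reconstruction, as $D$ is the interior of the set of points that pass the test.

Our proofs do not use a range identity.
We replace it by a bound for single eigenfunctions: if $F\psi=\lambda\psi$ and $\|\psi\|=1$, then the squared $L^2(D)$-norm of the Herglotz wave with density $\psi$ should exceed $|\lambda|$ by at most a power of $\log(1/|\lambda|)$.
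Quantitative unique continuation shows that such a loss is harmless.
One proof of the bound uses spectral averaging, a tool from the theory of random operators~\cite{SW1986}; bounds outside small parameter sets appear in forward scattering in~\cite{LSW2021}.
A second proof, in the plane, uses a Rellich identity for a holomorphic vector field that leaves the positive components and enters the negative ones.
This is in the spirit of $T$-coercivity~\cite{BCH2011}.
The error terms are controlled by H\"ormander's weighted inequality~\cite{Hormander1965} with the Green's function of the exterior as weight.
Logarithmic potential theory is known to govern related eigenvalue asymptotics, see~\cite{FP2006,PL2026}.
The negative result comes from continuous spectrum of the interior transmission problem, which can lose the Fredholm property when the contrast changes sign on the boundary~\cite{Chesnel2013}.

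Section~\ref{se:forward} collects facts on the forward problem.
Section~\ref{se:tests} derives range tests from the eigenfunction bound, and Sections~\ref{se:averaging} and~\ref{se:carleman} contain the two proofs of that bound.
Section~\ref{se:appl} states the consequences for the factorization method and proves the negative result.

\section{The forward scattering problem}\label{se:forward}
Throughout, $d\in\{2,3\}$, $k>0$, and $D\subset\R^d$ is a bounded open set with $C^\infty$ boundary, outer unit normal $\nu$, and connected exterior $\Omega=\R^d\setminus\overline D$.
Thus $D$ has finitely many components $D_i$, each with connected boundary.
A contrast is a function $q\in L^\infty(D,\R)$, extended by zero.
We call it \emph{smooth near the boundary} if it agrees with a function in $C^\infty(\overline D)$ outside a compact subset of $D$.
For $s\in\C$ we set $q_s=q+s$ in $D$ and $q_s=0$ elsewhere.
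Unlabeled norms and scalar products are those of $L^2(D)$ or $L^2(\Sd)$, and $c,C$ denote positive constants that may change from line to line.

Let $P=-\Delta-k^2$ and let $\Phi$ be its radiating fundamental solution.
We normalize far fields such that $\Phi(\cdot-z)$ has the far field $\phi_z$.
The Herglotz operator $H:L^2(\Sd)\to L^2(D)$ and the volume potential $V:L^2(D)\to H^2(D)$ are
\[
 Hg=v_g|_D,\qquad v_g(x)=\int_{\Sd}e^{\ii k\,x\cdot\theta}g(\theta)\dd S(\theta),\qquad Vf=(\Phi*f)|_D .
\]
The operator $H$ is injective, $H^*f$ is the far field of $\Phi*f$, and $\Im V=\beta HH^*$, where $\beta=1/(8\pi)$ for $d=2$ and $\beta=k/(4\pi)^2$ for $d=3$.

For an incident field $v$, the total field $u$ solves $\Delta u+k^2(1+q_s)u=0$ with $u-v$ radiating.
In $D$ this is equivalent to the Lippmann--Schwinger equation $u-k^2V(q_su)=v$, which is uniquely solvable in $L^2(D)$ if $\Im s\ge0$, see~\cite{CK2013}.
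The far field operator therefore equals
\[
 F_s=H^*T_sH,\qquad T_s=k^2q_s(I-k^2Vq_s)^{-1},\qquad\text{that is,}\quad T_sv=k^2q_su .
\]
The family $T_s$ is holomorphic near the closed upper half-plane, and both $T_s-k^2q_s$ and $\partial_sT_s-k^2I$ are compact.
As $\Phi$ is even, $\int_D(T_sv)w=\int_Dv\,T_sw$.
We further set
\[
 X=\{v\in L^2(D):\,Pv=0\},\qquad A_s=\Pi T_s|_X,\qquad \ell(t)=\log(e+1/t),
\]
where $\Pi$ is the orthogonal projection onto $X$.
We omit the index $s$ if $s=0$.

For real contrasts $F$ is compact and normal~\cite{CK2013}.
It has an orthonormal basis of eigenvectors $\psi_j$ with eigenvalues $\lambda_j$, and we write $\ell_j=\ell(|\lambda_j|)$.

\begin{lemma}\label{le:basic}
(a) If $\Im s\ge0$ and $u$ is the total field for $v\in L^2(D)$, then
\begin{equation}\label{eq:energy}
 \Im(T_sv,v)=\beta\|H^*T_sv\|^2+k^2\Im s\,\|u\|^2\ge c\,\Im s\,\|v\|^2,
\end{equation}
with $c$ uniform for bounded $s$. In particular, $\Im\lambda_j=\beta|\lambda_j|^2$, and $A_s$ is invertible with $\|A_s^{-1}\|\le C/\Im s$ if $\Im s>0$.

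(b) If $H^*f=0$, then $Vf\in H^2_0(D)$. The closure of $\Rg H$ is $X$.

(c) The singular values of $H$ satisfy $\sigma_j\le C\exp(-cj^{1/(d-1)})$. At most $C\ell(t)^{d-1}$ eigenvalues of $F$ satisfy $|\lambda_j|\ge t$.
\end{lemma}
\begin{proof}
(a) With $f=T_sv$ we have $v=u-Vf$, so $(T_sv,v)=k^2(q_su,u)-(f,Vf)$. Take imaginary parts and use $\|v\|\le C\|u\|$.

(b) If $H^*f=0$, then $\Phi*f$ vanishes in $\Omega$ by Rellich's lemma. Hence $Vf\in H_0^2(D)$, and $f=PVf$ is orthogonal to $X$. Since $\Rg H\subset X$, the claim follows.

(c) Truncating the exponential series of $e^{\ii k\,x\cdot\theta}$ after degree $n$ approximates $H$ up to $Ce^{-n}$ by an operator of rank at most $C(n+1)^{d-1}$. This bounds the singular values of $H$, and hence those of $F$.
\end{proof}

Recall that $k^2$ is a transmission eigenvalue if there is a non-trivial pair $(u,v)\in L^2(D)^2$ with $u-v\in H^2_0(D)$, $Pu=k^2qu$, and $Pv=0$ in $D$.
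For such a pair, $u-v=k^2V(qu)$ and $Tv=P(u-v)$ is orthogonal to $X$.
Together with Lemma~\ref{le:basic}(b), this shows that $k^2$ is a transmission eigenvalue if and only if $A$ is not injective.

For $z\in\R^d$ we fix a real function $f_z\in C_0^\infty(\R^d)$ that is radial about $z$, is supported in a small ball, and satisfies $\int f_zw=w(z)$ for all solutions of $Pw=0$ near that ball.
This is possible by the mean value theorem.
The far field of $\Phi*f_z$ is $\phi_z$.
For $z\notin\partial D$ we choose the closed ball disjoint from $\partial D$.
The next lemma is a standard property of the interior transmission problem.

\begin{lemma}\label{le:itp}
If $q$ is smooth near the boundary and has no zero on $\partial D$, then $A$ is Fredholm of index zero.
If $z\in D$ and $Av=\Pi f_z$, then $v\in C^\infty(\overline D)$.
\end{lemma}
\begin{proof}
Let $J$ be the function on $D$ that equals, on each $D_i$, the sign of $q$ on $\partial D_i$.
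Multiplication by $J$ commutes with $\Pi$.
The function $Jq$ is the sum of a uniformly positive function and one with compact support in $D$, and multiplication by the latter is compact on $X$.
Thus $JA$ is a compact perturbation of a coercive operator.

If $Av=\Pi f_z$, then $w=V(Tv-f_z)\in H_0^2(D)$, and the total field is $u=v+w+Vf_z$.
Near $\partial D$ we have $k^2qu=Pw=Pu$, so $P(q^{-1}Pw)=k^2Pw$ there.
Boundary regularity for this fourth-order elliptic Dirichlet problem shows that $w$, $u$, and $v$ are smooth up to $\partial D$.
In the interior, $v$ is smooth because $Pv=0$.
\end{proof}

\section{Range tests via eigenfunction bounds}\label{se:tests}
If $T$ is coercive, then $\|H\psi_j\|^2\le C|\lambda_j|$.
We show in this section that the following weaker property is enough to characterize $D$.

\begin{definition}
The far field operator $F$ is \emph{tame} if it is injective and there are $C,m\ge0$ such that
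\begin{equation}\label{eq:tame}
 \|H\psi\|^2\le C\,|\lambda|\,\ell(|\lambda|)^m\,\|\psi\|^2\qquad\text{whenever } F\psi=\lambda\psi,\ \psi\ne0 .
\end{equation}
\end{definition}

For injective $F$ we consider Picard's series and a weighted version of it,
\[
 S(z)=\sum_{j}\frac{|(\phi_z,\psi_j)|^2}{|\lambda_j|},\qquad
 S_*(z)=\sum_{j}e^{-\sqrt{\ell_j}}\ \frac{|(\phi_z,\psi_j)|^2}{|\lambda_j|}.
\]
The first one is finite if and only if $\phi_z\in\Rg\big((F^*F)^{1/4}\big)$.
We need a stability estimate of a well-known type for the continuation of far fields.

\begin{lemma}\label{le:small}
Let $O$ be a smooth open set with connected exterior and $\overline O\subset B_{r_0}$.
There are $a,c,C>0$ such that the following holds for all $t>0$.
If $f\in L^2(O)$, $\|f\|_{L^2(O)}\le1$, and the far field of $U=\Phi*f$ has norm at most $t^{1/2}$, then
\[
 |U(x)|\le C\exp\big(-c\dist(x,O)^a\,\ell(t)^{2/3}\big)\qquad\text{for } x\in B_{r_0}\setminus\overline O .
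\]
Moreover, if $v\in C^\infty(\overline O)$ solves $Pv=0$, then $|\int_Ofv|\le C_{v,n}\,\ell(t)^{-n}$ for all $n\in\N$.
\end{lemma}
\begin{proof}
(1) We have $|U|\le C$ in $\R^d$, since $\Phi$ is locally square integrable.
For $2r_0\le r\le3r_0$ expand $U(r\,\cdot)$ into spherical harmonics.
The part of degree $n$ is the corresponding part of the far field times a Hankel factor of modulus at most $(Cn+C)^{n+1}$.
The parts of degree larger than $N$ have total norm at most $Ce^{-cN}$, because $U(r\,\cdot)$ is real analytic with uniform bounds.
Choose $N=\lfloor\ell(t)^{2/3}\rfloor$.
Then interior estimates give $|U|\le C\exp(-c\,\ell(t)^{2/3})$ on a fixed ball in this shell.

(2) For concentric balls with $B_{4r}\cap O=\emptyset$ and $r$ below a fixed radius, the three-ball inequality~\cite{ARRV2009} states that
\[
 \sup_{B_{2r}}|U|\le C\big(\sup_{B_r}|U|\big)^{\gamma}\big(\sup_{B_{4r}}|U|\big)^{1-\gamma},
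\]
with fixed $C$ and $\gamma\in(0,1)$.
The exterior of $O$ is smooth and connected.
Hence $x$ can be reached from the ball of step (1) by a chain of $n\le C+C|\log\dist(x,O)|$ such balls $B_r$, each contained in the double of its predecessor.
Iteration gives the first claim, as $\gamma^n\ge c\dist(x,O)^a$.

(3) Extend $v$ to $\tilde v\in C_0^\infty(B_{r_0})$.
Then $\int_Ofv=\int U\,P\tilde v$, and $|P\tilde v(x)|\le C_p\dist(x,O)^p$ for every $p$.
Thus $|\int_Ofv|\le C_p\sup_{\delta>0}\delta^p\exp(-c\,\delta^a\ell(t)^{2/3})\le C_p'\,\ell(t)^{-2p/(3a)}$.
\end{proof}

\begin{theorem}\label{th:tests}
Assume that $F$ is tame and let $z\in\R^d\setminus\partial D$.

(a) The point $z$ belongs to $D$ if and only if $S_*(z)<\infty$.

(b) Assume in addition that $q$ is smooth near the boundary, that it has no zero on $\partial D$, and that $k^2$ is not a transmission eigenvalue. Then $z$ belongs to $D$ if and only if $S(z)<\infty$.
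\end{theorem}
\begin{proof}
Note that $(\psi_j,\phi_z)=v_{\psi_j}(z)$, that $S_*\le S$, and that $\sum_j\ell_j^{-d}<\infty$ by Lemma~\ref{le:basic}(c).

(1) If $z\in D$, then $|v_{\psi_j}(z)|^2\le\|f_z\|^2\|H\psi_j\|^2\le C|\lambda_j|\ell_j^m$. Hence $S_*(z)<\infty$.

(2) Let $z\in D$ and let the assumptions of (b) hold.
By Lemma~\ref{le:itp} there is $v\in X\cap C^\infty(\overline D)$ with $Av=\Pi f_z$.
As $X$ is invariant under complex conjugation,
\[
 v_{\psi_j}(z)=\int_Df_z\,H\psi_j=\int_D(Tv)\,H\psi_j=\int_Dv\ TH\psi_j .
\]
Here $\|TH\psi_j\|\le C|\lambda_j|^{1/2}\ell_j^{m/2}$ with $C\ge1$, and $\|H^*TH\psi_j\|=|\lambda_j|$.
We apply Lemma~\ref{le:small} to $f=TH\psi_j/(C|\lambda_j|^{1/2}\ell_j^{m/2})$ with $t=|\lambda_j|$.
This gives $|v_{\psi_j}(z)|^2\le C_n|\lambda_j|\ell_j^{m-2n}$ for all $n$, so $S(z)<\infty$.

(3) Let $z\in\Omega$ and suppose that $S_*(z)<\infty$.
Then $|(\phi_z,\psi_j)|\le C|\lambda_j|^{1/2}e^{\sqrt{\ell_j}/2}$.
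For $t>0$ set $g=\sum_{|\lambda_j|\ge t}\lambda_j^{-1}(\phi_z,\psi_j)\psi_j$.
By~\eqref{eq:tame} and Lemma~\ref{le:basic}(c),
\[
 \|Hg\|\le C\ell(t)^{d-1+m/2}e^{\sqrt{\ell(t)}/2}\le Ce^{\sqrt{\ell(t)}} .
\]
Since $t\mapsto te^{\sqrt{\ell(t)}}$ increases, we also have
\[
 \|\phi_z-Fg\|^2=\sum_{|\lambda_j|<t}|(\phi_z,\psi_j)|^2\le S_*(z)\,t\,e^{\sqrt{\ell(t)}} .
\]
Let $O$ be the union of $D$ and the ball that carries $f_z$, and set $f=f_z-THg\in L^2(O)$.
The far field of $U=\Phi*f$ is $\phi_z-Fg$.
By Lemma~\ref{le:small}, on each compact subset of the exterior of $O$,
\[
 |U|\le C\exp\big(\ell(t)^{1/2}-c\,\ell(t)^{2/3}\big)\to0\qquad\text{as } t\to0 .
\]
Take a plane wave $w$ and $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ near the closed ball.
Then $P(\chi w)$ has compact support in the exterior of $O$, and
$w(z)=\int f\chi w=\int U\,P(\chi w)\to0$.
This contradicts $|w(z)|=1$. Hence $S(z)=S_*(z)=\infty$.
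\end{proof}

\section{Eigenfunction bounds via spectral averaging}\label{se:averaging}
In this section $q$ is an arbitrary real function in $L^\infty(D)$.
For $t>0$ and $\Im s\ge0$ the operator $F_s+\ii t$ is invertible, because $\Im F_s\ge0$.
For $f\in L^2(D)$ we set
\begin{equation}\label{eq:mt}
 g_t=(F_s+\ii t)^{-1}H^*f,\qquad M_t(s;f)=(Hg_t,f).
\end{equation}
By~\eqref{eq:energy},
\begin{equation}\label{eq:herglotz}
 -\Im M_t(s;f)=\Im\big((F_s+\ii t)g_t,g_t\big)\ge t\|g_t\|^2+c\,\Im s\,\|Hg_t\|^2 .
\end{equation}

\begin{theorem}\label{th:averaging}
For every $q\in L^\infty(D,\R)$, the set of $s\in\R$ for which $F_s$ is not tame has Hausdorff dimension zero.
\end{theorem}
\begin{proof}
It suffices to consider $s$ in a bounded interval $I$.
Let $I'$ be the set of real points at distance at most one from $I$.

(1) As $H$ is a Hilbert--Schmidt operator,
\[
 \rho_t(s)=-\Im\tr\big(H(F_s+\ii t)^{-1}H^*\big)
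\]
is harmonic in the upper half-plane.
By~\eqref{eq:herglotz}, $0\le-\Im M_t(s;f)\le\rho_t(s)$ for all unit vectors $f$.
Set $B=(H^*H+t)^{1/2}$.
At $s=\ii$ we have
\[
 c\|Bg_t\|^2\le-\Im M_t(\ii;f)\le\|Bg_t\|\,\|B^{-1}H^*f\|,
\]
and hence $-\Im M_t(\ii;f)\le C\|B^{-1}H^*f\|^2$.
Summation over an orthonormal basis gives $\rho_t(\ii)\le C\sum_j\sigma_j^2/(\sigma_j^2+t)\le C\ell(t)^{d-1}$.
A non-negative harmonic function in the half-plane $\Im s>\delta$ dominates the Poisson integral of its boundary values. Therefore
\begin{equation}\label{eq:mass}
 \int_{I'}\rho_t(x+\ii\delta)\dd x\le C\ell(t)^{d-1}\qquad\text{for } 0<\delta\le1/2 .
\end{equation}

(2) Let $\Sigma(t,\delta)$ be the set of $s_0\in I$ for which $F_{s_0}$ has a unit eigenvector $\psi$ with eigenvalue $|\lambda|\le t$ and with $\|H\psi\|^2\ge t/\delta$.
For such an $s_0$ take $s=s_0+\ii\delta$ and $f=H\psi/\|H\psi\|$ in~\eqref{eq:mt}.
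Normality gives $F_{s_0}^*\psi=\overline\lambda\psi$, so that
\[
 \|H\psi\|=\big((F_s+\ii t)g_t,\psi\big)=(\lambda+\ii t)(g_t,\psi)+\big((T_s-T_{s_0})Hg_t,H\psi\big).
\]
We divide by $\|H\psi\|$ and use~\eqref{eq:herglotz} to find
\[
 1\le2(t\delta)^{1/2}\|g_t\|+C\delta\|Hg_t\|\le C\big(\delta\,\rho_t(s_0+\ii\delta)\big)^{1/2}.
\]
By Harnack's inequality, $\rho_t(x+\ii\delta)\ge c/\delta$ for $|x-s_0|\le\delta$.
In view of~\eqref{eq:mass}, a $2\delta$-separated subset of $\Sigma(t,\delta)$ has at most $C\ell(t)^{d-1}$ points.
Thus $\Sigma(t,\delta)$ is covered by $C\ell(t)^{d-1}$ intervals of length $4\delta$.

(3) For $m\in\N$ let $\Sigma_m$ be the set of points that lie in $\Sigma(e^{-n},n^{-m})$ for infinitely many $n\ge2$.
As $\sum_nn^{d-1}n^{-m\gamma}<\infty$ for $\gamma>d/m$, this set has dimension at most $d/m$.

Let $s_0\in I\setminus\Sigma_m$.
For all large $n$, every unit eigenvector of $F_{s_0}$ with $|\lambda|\le e^{-n}$ satisfies $\|H\psi\|^2<n^me^{-n}$.
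This excludes $\lambda=0$, since $H$ is injective.
It also gives~\eqref{eq:tame} for small $\lambda$, by choosing $n$ with $e^{-n-1}<|\lambda|\le e^{-n}$.
For the other eigenvalues~\eqref{eq:tame} is trivial.
So the set in question is contained in $\Sigma_m$ for every $m$.
\end{proof}

\section{Eigenfunction bounds via Carleman estimates}\label{se:carleman}
In the plane we can prove tameness without varying the contrast.
We identify $\R^2$ with $\C$ and write $\partial,\overline\partial$ for the Wirtinger derivatives.
The main step is the next lemma, in which the integrand contains a derivative of $v_g$ although only the $L^2(D)$-norm of $v_g$ is assumed to be bounded.

\begin{lemma}\label{le:rellich}
Let $d=2$ and let $J:\partial D\to\{\pm1\}$ be locally constant.
There are a polynomial vector field $\hh$ with $J\,\hh\cdot\nu>0$ on $\partial D$ and constants $C,m>0$ such that
\[
 \Big|\int_Df\ \hh\cdot\nabla\overline{v_g}\dd x\Big|\le C
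\]
for all $f\in L^2(D)$ and $g\in L^2(\mathbb S^1)$ that satisfy
\begin{equation}\label{eq:hyp}
 \|f\|\le1,\qquad\|Hg\|\le1,\qquad C\,\|H^*f\|\,L(\log L)^m\le1,\quad\text{where } L=e+\|g\| .
\end{equation}
\end{lemma}
\begin{proof}
(1) \emph{The vector field.}
Let $\kappa$ be the logarithmic capacity of $\overline D$, let $\omega$ be its equilibrium measure, and set $G(x)=\int\log|x-y|\dd\omega(y)-\log\kappa$.
The function $G$ is subharmonic and Lipschitz, vanishes on $\overline D$, is positive and harmonic in $\Omega$, and is smooth in $\overline\Omega$.
A translation multiplies $g$ and $H^*f$ by unimodular functions.
So we may assume that $\omega$ has its center of mass at the origin. Then
\begin{equation}\label{eq:green}
 G(x)=\log(|x|/\kappa)+O(|x|^{-2}),\qquad|\nabla G(x)|\ge\frac1{2|x|}\qquad\text{for }|x|\ge r_0,
\end{equation}
with some $r_0$ such that $\overline D\subset B_{r_0}$.
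By Hopf's lemma $\nabla G\ne0$ on $\partial\Omega$.
Hence the holomorphic function $\partial G$ has finitely many zeros in $\Omega$.
Let $Q$ be the monic polynomial with these zeros and multiplicities.

Each $D_i$ is simply connected.
A Riemann map $\Theta_i$ of $D_i$ onto the unit disc is smooth up to the boundary with $\Theta_i'\neq0$, and the vector field $\Theta_i/\Theta_i'$ points strictly outwards on $\partial D_i$.
By Mergelyan's theorem, the function equal to $J|_{\partial D_i}\Theta_i/(Q^3\Theta_i')$ on $\overline{D_i}$ is a uniform limit of polynomials on $\overline D$.
Multiplying a good approximation by $Q^3$, we get a holomorphic polynomial $h$ such that $Q^2$ divides $h'$ and $\hh=(\Re h,\Im h)$ satisfies $J\,\hh\cdot\nu>0$.

(2) \emph{A Carleman estimate.}
We shall fix a number $K\ge2$ and then an integer $\mu$.
The integer $\tau$ is always assumed to be at least a sufficiently large $\tau_0(K,\mu)\ge3\mu$.
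Until $\mu$ is fixed, constants are independent of $\mu$ and $\tau$.
Let $\tilde G\in C^\infty(\R^2)$ extend $G|_\Omega$, and set $R=\sqrt\tau$,
\begin{gather*}
 \alpha=(1+|x|^2)^{-2}+\tau^{-1},\qquad W_0=K\log(1+|x|^2)+K|x|^2/\tau,\\
 W_+=(\tau+2\mu)G+W_0,\qquad W_-=-(\tau+\mu)\tilde G+W_0 .
\end{gather*}
Let $w\in H^2(\R^2)$ have compact support in $B_{2R}$.
For the weight $W_-$ assume also that $w=0$ where $\dist(\cdot,\Omega)>2/\tau$.
We claim that
\begin{equation}\label{eq:carleman}
 \int_\Omega\alpha\,e^{2W_\pm}\big(|\nabla w|^2+\tau^2|\nabla G|^2|w|^2\big)\le C\int e^{2W_\pm}|Pw|^2 .
\end{equation}

For smooth real $W$, the operator $Z=\overline\partial-\overline\partial W$ satisfies $[Z^*,Z]=\Delta W/2$.
Apply the resulting inequality $\int|Zy|^2\ge\frac12\int\Delta W|y|^2$ to $y=e^W\partial w$ and to $y=e^W\partial\overline w$, and add.
This gives the first of the inequalities
\begin{align}
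 \int e^{2W}|\Delta w|^2&\ge2\int\Delta W\,e^{2W}|\nabla w|^2,\label{eq:c1}\\
 \int e^{2W}|\nabla w|^2&\ge\int\big(|\nabla W|^2+\Delta W\big)e^{2W}|w|^2 .\label{eq:c2}
\end{align}
The second follows by expanding $|\nabla y-y\nabla W|^2$ for $y=e^Ww$ and integrating by parts.
By mollification, both remain true for Lipschitz $W$ if $\Delta W$ is replaced by a continuous lower bound.

We have $\Delta W_0=4K\alpha$.
Since $\Delta\tilde G$ vanishes to infinite order on $\overline\Omega$, it is $O(\tau^{-2})$ where $\dist(\cdot,\Omega)\le2/\tau$.
Thus $\Delta W_\pm\ge3K\alpha$ on the support of $w$.
We use~\eqref{eq:c2} with $W=W_\pm-\log(1+|x|^2)$ and with $W=W_\pm$, corresponding to the two terms of $\alpha$.
Both weights satisfy $\Delta W\ge K\alpha$. Hence
\[
 \int\alpha\,e^{2W_\pm}|\nabla w|^2\ge\int\alpha\,p\,e^{2W_\pm}|w|^2,\qquad p=K\alpha+\min|\nabla W|^2,
\]
where the minimum is taken over the two weights.
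In $\Omega\cap B_{2R}$ their gradients differ from $(\tau+2\mu)\nabla G$, respectively from $-(\tau+\mu)\nabla G$, by at most $C_K/(1+|x|)$.
By~\eqref{eq:green} it follows that $p\ge c_K\tau^2|\nabla G|^2$ in $\Omega\cap B_{2R}$, and that $p\ge\tau^2/(16|x|^2)\ge\tau/64$ for $r_0\le|x|\le2R$.
Consequently $\alpha p\ge c_0:=\min\{1/64,(1+r_0^2)^{-4}\}$ in $B_{2R}$.
We fix $K\ge2$ with $Kc_0\ge k^4$.
In~\eqref{eq:c1} we estimate $|\Delta w|^2\le2|Pw|^2+2k^4|w|^2$ and absorb the last term.
This proves~\eqref{eq:carleman}.

(3) \emph{Application to the two fields.}
Set $w_+=\Phi*f$ and $w_-=v_g$.
Let $\|f\|\le1$ and $\|Hg\|\le1$, and assume for the moment that
\begin{equation}\label{eq:degree}
 \|g\|\le N_\tau,\qquad N_{\tau+3\mu}\|H^*f\|\le1,\qquad\text{where } N_n=n!\,\big(2/(k\kappa)\big)^n .
\end{equation}
For the annuli $\cA_1=\{R/2<|x|<R\}$ and $\cA_2=2\cA_1$ define
\begin{align*}
 I_\pm&=\int_{\Omega\cap B_R}\alpha\,e^{2W_\pm}\big(|\nabla w_\pm|^2+\tau^2|\nabla G|^2|w_\pm|^2\big),\\
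 E_\pm(\cA_l)&=\int_{\cA_l}e^{2W_\pm}\big(\tau^{-1}|\nabla w_\pm|^2+|w_\pm|^2\big),\qquad l=1,2 .
\end{align*}
Let $\chi\in C_0^\infty(B_{2R})$ equal one on $B_R$, with $|\nabla^l\chi|\le CR^{-l}$ for $l\le2$.
Let $\eta$ equal one where $\dist(\cdot,\Omega)\le1/\tau$ and zero where $\dist(\cdot,\Omega)\ge2/\tau$, with $|\nabla^l\eta|\le C\tau^l$ for $l\le2$.
Caccioppoli's inequality gives $\|[P,\eta]w_-\|\le C\tau^2$.
The weight $W_-$ is bounded on the support of $\nabla\eta$, and $W_+$ is bounded on $D$.
So~\eqref{eq:carleman}, applied to $\chi w_+$ and $\chi\eta w_-$, yields the first two of the estimates
\begin{equation}\label{eq:bulk}
 I_+\le C+CE_+(\cA_2),\qquad I_-\le C\tau^4+CE_-(\cA_2),\qquad E_\pm(\cA_1)\le CI_\pm .
\end{equation}
The third follows from $\alpha\ge1/\tau$ and~\eqref{eq:green}.

(4) \emph{The outer annulus.}
We show that
\begin{equation}\label{eq:shell}
 E_\pm(\cA_2)\le C\,4^{-\mu}E_\pm(\cA_1)+C\kappa^{2\mu}\tau^{2K+1-\mu} .
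\end{equation}
On both annuli $r=|x|$ is comparable to $\sqrt\tau$.
By~\eqref{eq:green}, the weights $e^{W_+}$ and $e^{W_-}$ are there comparable to $\tau^K(r/\kappa)^{\tau+2\mu}$ and $\tau^K(r/\kappa)^{-\tau-\mu}$, respectively.
With these radial weights the integrals split over the angular Fourier modes $y(r)e^{\ii n\vartheta}$.
Each mode contributes the density $\tau^{-1}(|y'|^2+n^2r^{-2}|y|^2)+|y|^2$.

For a mode of $w_-$ with $|n|\le\tau$, this density is comparable to $\tau^{-2}\mathcal E$, where $\mathcal E=|ry'|^2+\tau^2|y|^2$.
Bessel's equation gives
\[
 r\mathcal E'=2(n^2+\tau^2-k^2r^2)\Re(ry'\overline y)\le4\tau^2|ry'||y|\le2\tau\mathcal E .
\]
Hence $\mathcal E(2r)\le4^\tau\mathcal E(r)$, and together with the weight we gain the factor $4^{-\mu}$.
For $|n|>\tau$ we use that $y=c_nJ_n(kr)$ with $\sum|c_n|^2\le C\|g\|^2$.
By the recurrence relations and the bound $|J_l(x)|\le(x/2)^l/l!$, each of $|J_n(x)|$, $|J_n'(x)|$, and $|nJ_n(x)/x|$ is at most $(x/2)^\tau/\tau!$ for $x\le2\tau$.
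By~\eqref{eq:degree}, the densities of these modes sum to at most $C(r/\kappa)^{2\tau}$.
This gives the second term in~\eqref{eq:shell} for $w_-$.

The modes of $w_+$ are $y=c_n\Han_{|n|}(kr)$, where $\Han_n$ is the Hankel function of the first kind and $\sum|c_n|^2\le C\|H^*f\|^2$.
By Nicholson's formula~\cite[\S13.73]{Watson1944}, $|\Han_n(x)|$ increases with $n\ge0$.
The three-term recurrence therefore shows that $|\Han_{n-1}(x)|\le x|\Han_n(x)|/(n-1)$ for $0<x\le n-1$.
As $(x^n\Han_n)'=x^n\Han_{n-1}$, integration from zero gives
\[
 \bigg|\log\frac{\pi(x/2)^n|\Han_n(x)|}{(n-1)!}\bigg|\le\frac{x^2}{2(n-1)}\le C\qquad\text{for } n\ge\tau,\ x\le2kR .
\]
Set $n_*=\tau+3\mu$.
For $|n|\ge n_*$ the density of the mode is comparable to $(n/\tau)^2|y|^2$.
Passing from $r$ to $2r$ thus multiplies it by at most $C4^{-n_*}$, and together with the weight we again gain $4^{-\mu}$.
For $0\le n<n_*$, each of $|\Han_n(x)|$, $|\Han_n'(x)|$, and $|n\Han_n(x)/x|$ is at most $|\Han_{n_*}(x)|\le C\,n_*!\,(2/x)^{n_*}$.
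By~\eqref{eq:degree}, the densities of the modes with $|n|<n_*$ sum to at most $C(r/\kappa)^{-2n_*}$.
This proves~\eqref{eq:shell}.

We now fix $\mu\ge\max\{2K+1,\deg h+6\}$ so large that the first term of~\eqref{eq:shell} can be absorbed in~\eqref{eq:bulk}.
With constants independent of $\tau$, we obtain
\begin{equation}\label{eq:final}
 I_++E_+(\cA_2)\le C,\qquad I_-+E_-(\cA_2)\le C\tau^4 .
\end{equation}

(5) \emph{The Rellich identity.}
Since $h$ is holomorphic, $P(\hh\cdot\nabla\overline{w_-})=2k^2(\Re h')\overline{w_-}$.
Testing $P(\chi w_+)=f+[P,\chi]w_+$ with $\hh\cdot\nabla\overline{w_-}$ gives
\[
 \int_Df\ \hh\cdot\nabla\overline{w_-}=2k^2\int\chi\,(\Re h')\,w_+\overline{w_-}-\int_{\cA_2}\big([P,\chi]w_+\big)\,\hh\cdot\nabla\overline{w_-} .
\]
The contribution of $D$ to the right-hand side is bounded.
In $\Omega$ we have $W_++W_-\ge\mu G$ and $|h'|\le C\alpha|\nabla G|^2e^{\mu G}$.
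The latter holds on bounded sets because $Q^2$ divides $h'$, and near infinity because $\mu\ge\deg h+6$.
So $\Omega\cap B_R$ contributes at most $C\tau^{-2}(I_+I_-)^{1/2}\le C$ by~\eqref{eq:final}.
Both integrals over $\cA_2$ are at most
\[
 CR^{\deg h+1-\mu}\big(E_+(\cA_2)E_-(\cA_2)\big)^{1/2}\le CR^{\deg h+5-\mu}\le C .
\]

(6) It remains to derive~\eqref{eq:degree} from~\eqref{eq:hyp}.
Let $\tau$ be the smallest integer with $\tau\ge\tau_0$ and $N_\tau\ge L$.
Then $\tau=\tau_0$ or $N_{\tau-1}<L$.
In both cases $\tau\le C\log L$ and $N_{\tau+3\mu}\le C\tau^{3\mu+1}L$.
Hence~\eqref{eq:degree} holds if $m=3\mu+1$ and the constant in~\eqref{eq:hyp} is large enough.
\end{proof}

\begin{theorem}\label{th:tame2d}
Let $d=2$. Assume that $q$ is smooth near the boundary, that it has no zero on $\partial D$, and that $k^2$ is not a transmission eigenvalue. Then $F$ is tame.
\end{theorem}
\begin{proof}
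The operator $F=H^*AH$ is injective, since $A$ is injective and $H^*$ is injective on $X$.
Take $\hh$ and $m$ from Lemma~\ref{le:rellich}, with $J$ the sign of $q$ on $\partial D$.
Suppose that~\eqref{eq:tame} fails for this $m$.
Then there is a sequence of eigenpairs $(\lambda,g)$, whose index we omit, such that $v=Hg$ has norm one and $|\lambda|\,\ell(|\lambda|)^m\|g\|^2\to0$.
As $\|g\|\ge1/\|H\|$, we have $\lambda\to0$ and $L\le C\|g\|$.
Eventually $\|g\|^2\le1/|\lambda|$, and so $\log L\le C\ell(|\lambda|)$.
Since $H^*Tv=\lambda g$, the function $f=Tv/\|T\|$ eventually satisfies~\eqref{eq:hyp}.

Write $Tv=k^2q(v+w)$, where $w=VTv$ is bounded in $H^2(D)$.
By Lemma~\ref{le:rellich}, the integrals $\int_Dq(v+w)\,\hh\cdot\nabla\overline v$ are bounded.
By interior estimates for $v$, they remain bounded if we replace $q$ by a real function in $C^\infty(\overline D)$ that agrees with $q$ near $\partial D$.
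Taking real parts and integrating by parts, we find
\[
 \frac12\int_{\partial D}q\,(\hh\cdot\nu)\,|v|^2\dd S\le C+C\|v\|_{L^2(\partial D)} .
\]
As $q\,\hh\cdot\nu>0$ on $\partial D$, the traces of $v$ are bounded in $L^2(\partial D)$.
Moreover, $\Delta v$ is bounded in $L^2(D)$, so $v$ is bounded in $H^{1/2}(D)$.
A subsequence hence converges in $L^2(D)$ to some $v_*\in X$ of norm one.
But $\|H^*Tv\|=|\lambda|\|g\|\le|\lambda|^{1/2}\to0$.
Thus $Av_*=0$, a contradiction.
\end{proof}

\section{Applications}\label{se:appl}
Theorems~\ref{th:tests}(b) and~\ref{th:tame2d} justify the factorization method in the plane for arbitrary signs on the boundary components.

\begin{theorem}\label{th:plane}
Let $d=2$. Assume that $q\in L^\infty(D,\R)$ is smooth near the boundary and has no zero on $\partial D$, and that $k^2$ is not a transmission eigenvalue.
Then, for all $z\in\R^d\setminus\partial D$,
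\begin{equation}\label{eq:fm}
 z\in D\quad\Longleftrightarrow\quad\phi_z\in\Rg\big((F^*F)^{1/4}\big).
\end{equation}
\end{theorem}

The next result covers three dimensions as well as rough contrasts of arbitrary sign.

\begin{theorem}\label{th:generic}
Let $d\in\{2,3\}$ and $q\in L^\infty(D,\R)$.
There is a set $\Sigma\subset\R$ of Hausdorff dimension zero such that for every $s\in\R\setminus\Sigma$ the operator $F=F_s$ has the following properties.

(a) It is injective, and a point $z\notin\partial D$ belongs to $D$ if and only if
\[
 \sum_j\exp\Big(-\sqrt{\log(e+1/|\lambda_j|)}\Big)\,\frac{|(\phi_z,\psi_j)|^2}{|\lambda_j|}<\infty .
\]

(b) If $q$ is smooth near the boundary and $q+s$ has no zero on $\partial D$, then~\eqref{eq:fm} holds for all $z\notin\partial D$.
\end{theorem}
\begin{proof}
Part (a) follows from Theorems~\ref{th:averaging} and~\ref{th:tests}(a).
For (b), let $q+s_0$ have no zero on $\partial D$.
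By Lemma~\ref{le:itp}, $A_s$ is a holomorphic Fredholm family near $s_0$, and it is invertible for $\Im s>0$.
By the analytic Fredholm theorem it is invertible in a punctured neighborhood of $s_0$.
So $k^2$ is a transmission eigenvalue for at most countably many such $s_0$.
We add these to $\Sigma$ and apply Theorem~\ref{th:tests}(b).
\end{proof}

Neither the weight in (a) nor the condition on the zeros in (b) can be dropped.

\begin{theorem}\label{th:failure}
Let $d\in\{2,3\}$, let $q$ be smooth near the boundary, and let $D_i$ be a component of $D$.
For almost every $s\in\R$ such that $q+s$ has a zero on $\partial D_i$, the points $z\in D_i$ with $\phi_z\notin\Rg\big((F_s^*F_s)^{1/4}\big)$ are dense in $D_i$.
\end{theorem}

For $f\in X$ and $\Im s>0$ set $M(s;f)=(A_s^{-1}f,f)$.
Applying~\eqref{eq:energy} to $v=A_s^{-1}f$ and its total field $u$, we get
\begin{equation}\label{eq:absorb}
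 e_f(s):=-\Im M(s;f)-\beta\|H^*f\|^2=k^2\Im s\,\|u\|^2\ge c\,\Im s\,\|A_s^{-1}f\|^2 .
\end{equation}
The absorbed energy $e_f(s)$ is harmonic in $s$ and is a non-negative quadratic form in $f$.
We first show that the range test forces it to vanish as $\Im s\to0$.
We then show that it does not vanish, because waves concentrate at the zeros of $q+s$ on the boundary.
The reduction to the boundary follows the one for harmonic Toeplitz operators in~\cite{BR2016}.
The concentration mechanism is familiar for operators of order zero, see~\cite{DZ2019}.

\begin{proof}[Proof of Theorem~\ref{th:failure}]
(1) Fix a ball in $D_i$ and a countable dense subset $Z$ of it.
Let $s$ be real.
If $\phi_z\in\Rg((F_s^*F_s)^{1/4})$, then dominated convergence gives
\[
 M_t(s;\Pi f_z)=\sum_{\lambda_j\ne0}\frac{|(\phi_z,\psi_j)|^2}{\lambda_j+\ii t}\ \longrightarrow\ \sum_{\lambda_j\ne0}\frac{|(\phi_z,\psi_j)|^2}{\lambda_j}\qquad\text{as } t\to0 .
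\]
The limit has imaginary part $-\beta\|\phi_z\|^2$, because $\Im(1/\lambda_j)=-\beta$.
Let $E$ be the bounded Borel set of all $s\in-q(\partial D_i)$ such that, for every $z\in Z$, the sequence $M_{1/n}(s;\Pi f_z)$ has a finite limit with this imaginary part.
Countably many balls form a basis of the topology of $D_i$, so it suffices to prove that $E$ is a null set.

(2) Let $\Im s>0$ and $f\in X$.
By~\eqref{eq:herglotz}, $Hg_t$ and $t^{1/2}g_t$ are bounded as $t\to0$.
Every weak limit $v$ of $Hg_t$ thus satisfies $H^*T_sv=H^*f$, that is, $v=A_s^{-1}f$.
Hence $M_t(s;f)\to M(s;f)$.

The holomorphic functions $(M_{1/n}(\cdot\,;f)-\ii)^{-1}$ are bounded by one in the upper half-plane and converge there pointwise.
Their boundary values therefore converge weakly-$*$ in $L^\infty(\R)$ to those of $(M(\cdot\,;f)-\ii)^{-1}$.
For $f=\Pi f_z$ with $z\in Z$ they also converge pointwise on $E$, and the two limits agree almost everywhere.
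(This is the Khinchin--Ostrowski argument.)
For these $f$ we conclude that
\begin{equation}\label{eq:noabs}
 e_f(s+\ii0)=0\qquad\text{for almost every } s\in E .
\end{equation}
The expression $(\int_Ee_f(s+\ii0)\dd s)^{1/2}$ is a seminorm in $f$, bounded by $Ce_f(\ii)^{1/2}\le C\|f\|$.
By unique continuation, the functions $\Pi f_z$ with $z\in Z$ span a dense subspace of $X_i=\{f\in X:\,f=0\text{ outside } D_i\}$.
So~\eqref{eq:noabs} holds for every $f\in X_i$.

For $f\in X_i$, the function $e_f$ does not change if the other components are removed.
Indeed, let $v$ solve $A_sv=f$ for the scatterer $D_i$ alone, and extend $v$ to the other components by minus its scattered field.
The total field then vanishes on those components, so the extension solves $A_sv=f$ for $D$.
We may thus assume from now on that $D=D_i$.

(3) Let $\mathrm{SL}$ map a density on $\partial D$ to the restriction of its single layer potential to $D$.
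By unique solvability of the exterior Dirichlet problem and the jump relations, $\mathrm{SL}$ is injective and its range contains $X\cap C^\infty(\overline D)$.
We use the following facts from Boutet de Monvel's calculus, see~\cite[Ch.~10--11]{Grubb2009}.
For $a\in C^\infty(\overline D)$, the operator $\mathrm{SL}^*a\,\mathrm{SL}$ is a classical pseudo-differential operator on $\partial D$ of order $-3$ with principal symbol $a/(8|\xi|^3)$.
The operator $\mathrm{SL}^*aVa\,\mathrm{SL}$ has order $-5$.
The Poisson operators $Va\,\mathrm{SL}$ and $V^*a\,\mathrm{SL}$ are bounded from $H^{-7/2}(\partial D)$ to $L^2(D)$.
It follows that
\[
 \cU=\mathrm{SL}\,(\mathrm{SL}^*\mathrm{SL})^{-1/2}:\ L^2(\partial D)\to X
\]
is unitary, and that $\cU^*a\,\cU$ is classical of order zero with principal symbol $a|_{\partial D}$.

For real $s$ we write $T_s=k^2q_s+k^4q_sVq_s+k^4q_sVT_sVq_s$.
We split $q_s$ into a real function in $C^\infty(\overline D)$ and a bounded function with compact support in $D$, where $\cU$ is smoothing.
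This gives
\begin{equation}\label{eq:symbol}
 B:=k^{-2}\,\cU^*T_s\,\cU=(q+s)|_{\partial D}+B_1+B_2 .
\end{equation}
Here $B_1$ is a symmetric classical operator of order $-1$, and $B_2$ is bounded from $H^{-3/4}(\partial D)$ to $H^{5/4}(\partial D)$.

(4) Let $(y_n)$ be an orthonormal basis of $H^{5/4}(\partial D)$.
Since $5/4>(d-1)/2$, we have $\sum_n\|y_n\|^2_{L^2(\partial D)}<\infty$.
Hence $\sum_ne_{\cU y_n}$ is a finite non-negative harmonic function.
Its representing measure is the sum of those of its terms, so its boundary values vanish almost everywhere on $E$ by~\eqref{eq:noabs}.
With~\eqref{eq:absorb} we obtain, for almost every $s\in E$,
\begin{equation}\label{eq:littleo}
 \big\|A_{s+\ii\eps}^{-1}\,\cU\big\|_{H^{5/4}(\partial D)\to X}=o(\eps^{-1/2})\qquad\text{as }\eps\to0 .
\end{equation}
By Sard's theorem, it remains to show that~\eqref{eq:littleo} is false whenever $(q+s)|_{\partial D}$ has a zero at which its differential does not vanish.

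(5) Near such a zero choose coordinates $x=(x_1,x')$ on $\partial D$ with $q+s=x_1$; for $d=2$ there is no $x'$.
Let $b(x')$ be the principal symbol of $B_1$ at the point $(0,x')$ and the covector $\mathrm dx_1$. It is real.
Let $\chi$ be a cut-off function in the chart that equals one near the zero.
Let $\zeta\in C^\infty(\R)$ vanish for $\xi\le1$ and equal one for $\xi\ge2$.
For $0<\eps<1$ set
\[
 y_\eps(x)=\chi(x)\int_0^\infty e^{\ii x_1\xi}a_\eps(x',\xi)\dd\xi,\qquad a_\eps=\zeta(\xi)\,e^{-\eps\xi}\,\xi^{\ii b(x')} .
\]
The amplitudes $a_\eps$ are bounded in the symbol class $S^{1/8}_{1,0}$.
Integrals of this form with amplitudes bounded in $S^p_{1,0}$ are bounded in $H^r(\partial D)$ for $r<-p-1/2$.
In particular, $y_\eps$ is bounded in $H^{-3/4}(\partial D)$.
The $\xi$-integral is uniformly $O(|x_1|^{-2})$, so Plancherel's theorem shows that $\|y_\eps\|_{L^2(\partial D)}$ is comparable to $\eps^{-1/2}$ for small $\eps$.
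Thus $\eps^{1/2}y_\eps$ tends to zero weakly in $L^2(\partial D)$.

Multiplication by $x_1$ acts on the amplitude as $\ii\partial_\xi$, and $(\ii\partial_\xi+\ii\eps)a_\eps=-b\,\xi^{-1}a_\eps$ for $\xi\ge2$.
The operator $B_1$ acts on the amplitude as multiplication by $b\,\xi^{-1}$, up to amplitudes bounded in $S_{1,0}^{-15/8}$ and uniformly smooth terms, see~\cite[Sec.~18.2]{Hormander1985}.
The leading terms cancel.
By~\eqref{eq:symbol}, $(B+\ii\eps)y_\eps$ is therefore bounded in $H^{5/4}(\partial D)$.

Finally, $T_{s+\ii\eps}=T_s+\ii k^2\eps(I+\mathcal K)+O(\eps^2)$ with a compact operator $\mathcal K$.
As $\eps^{1/2}y_\eps$ tends to zero weakly,
\[
 A_{s+\ii\eps}\,\cU y_\eps=k^2\,\cU(B+\ii\eps)y_\eps+o(\eps^{1/2})\qquad\text{in } X .
\]
If~\eqref{eq:littleo} held, then this identity and $\|A_{s+\ii\eps}^{-1}\|\le C/\eps$ would give $\|y_\eps\|_{L^2(\partial D)}=o(\eps^{-1/2})$.
This is a contradiction, so $E$ is a null set.
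\end{proof}

Theorems~\ref{th:generic}(b) and~\ref{th:failure} together determine when the factorization method is valid, up to a null set of shifts.

\begin{corollary}\label{co:iff}
Let $d\in\{2,3\}$ and let $q\in L^\infty(D,\R)$ be smooth near the boundary.
For almost every $s\in\R$, the characterization~\eqref{eq:fm} holds for $F_s$ and all $z\notin\partial D$ if and only if $q+s$ has no zero on $\partial D$.
\end{corollary}

For example, the classical test fails for the contrast $x_1+s$ on the unit ball for almost every $s\in(-1,1)$, whereas the weighted test recovers the ball for almost every such $s$.

We do not know whether Theorem~\ref{th:plane} holds for $d=3$, that is, whether transmission eigenvalues are the only exceptions in Theorem~\ref{th:generic}(b).
By Theorem~\ref{th:tests} it would suffice to prove~\eqref{eq:tame}.
The proof of Lemma~\ref{le:rellich} does not carry over, as it relies on approximation by conformal vector fields.

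\end{document}
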